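\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[unicode,hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Short proofs for $\kappa$-covering minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

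\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Xue on $\kappa$-covering minima. The lower bounds for the normalized product, including their dependence on Minkowski asymmetry, follow by integrating two facts about partial sums over the boundary of the body. The comparison of order $\sqrt n$ with the Euclidean covering radius is obtained in every dimension, with constants $1/6$ and $12$, and without the Kadison--Singer theorem or transference. We also deduce that the normalized product is at least $(n+1)/\binom{2n}{n}$ for all convex bodies.
\end{abstract}

\maketitle

\section{Introduction}

The covering minima of Kannan and Lov\'asz~\cite{KL} record the largest covering radii among the lattice projections of a convex body. Lian and Xue~\cite{LX} gave a criterion for lattice covering in terms of Kuhn simplices, and Xue~\cite{Xue} turned it into a second sequence of invariants, the $\kappa$-covering minima. The two main theorems of~\cite{Xue} bound their product from below and compare the last of them with the covering radius for Euclidean balls. We simplify the proofs of both.

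Let $K\subset\R^n$ be a convex body, always assumed to have interior points, and let $\Lambda\subset\R^n$ be a lattice of full rank. A \emph{frame} is a tuple $B=(b_1,\ldots,b_n)$ of linearly independent vectors of $\Lambda$. Each permutation $\sigma$ of $\{1,\ldots,n\}$ determines a simplex
$$\Delta_\sigma=\conv\{v_0^\sigma,\ldots,v_n^\sigma\},\qquad v_0^\sigma=0,\quad v_k^\sigma=b_{\sigma(1)}+\cdots+b_{\sigma(k)}.$$
We say that $B$ \emph{fits} $K$ if every $\Delta_\sigma$ lies in a translate of $K$, which may depend on $\sigma$. Set
$$\kappa(K,\Lambda)=\inf\{t>0:\text{some frame fits }tK\},\qquad
\kappa_i(K,\Lambda)=\sup_L\kappa(K|L^\perp,\Lambda|L^\perp).$$
Here $1\le i\le n$, the bar denotes orthogonal projection, and $L$ runs through the $(n-i)$-dimensional subspaces spanned by lattice vectors. Replacing $\kappa$ by the covering radius $\mu(K,\Lambda)=\inf\{t>0:tK+\Lambda=\R^n\}$ gives the classical minima $\mu_i$. One has $\mu_i\le\kappa_i\le i\mu_i$ by \cite[Proposition~2.4]{Xue}, although our proofs do not use this.

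Gonz\'alez Merino and Schymura~\cite{GMS} conjectured that $\mu_1\cdots\mu_n\vol_n(K)/\det(\Lambda)$ is never smaller than $(n+1)/2^n$, and they obtained the lower bound $1/n!$. The planar case of the conjecture is a theorem of Schnell~\cite{Schnell}. For the larger minima $\kappa_i$, the following holds, where $H_j=1+\frac12+\cdots+\frac1j$.

\begin{theorem}[{\cite[Theorem~1.1]{Xue}}]\label{thm:product}
All $K$ and $\Lambda$ as above satisfy
\begin{equation}\label{eq:harmonic}
\frac{\vol_n(K)}{\det(\Lambda)}\prod_{i=1}^n\kappa_i(K,\Lambda)\ge\frac1{n!}\prod_{j=1}^nH_j.
\end{equation}
For centrally symmetric $K$, moreover,
\begin{equation}\label{eq:symmetric}
\frac{\vol_n(K)}{\det(\Lambda)}\prod_{i=1}^n\kappa_i(K,\Lambda)\ge\frac{n+1}{2^n}.
\end{equation}
\end{theorem}

The proof in~\cite{Xue} inscribes two zonotopes in a dilate of $K$, differentiates the volume of a Minkowski sum to find a small projection, and builds a chain of such projections. We keep the descent in dimension and the same lattice directions. However, we apply the induction hypothesis in all lattice directions at once and integrate over $\bd K$, so that each coefficient takes one line. The zonotopes, the volume derivative, and the existence of optimal frames and centers are no longer needed. The Hunt--Dyson identity, which is quoted in~\cite{Xue}, is included with its classical short proof. Spitzer and Widom~\cite{SW} integrated this identity in a similar way to find the mean perimeter of the convex hull of a planar walk.

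The second theorem concerns the Euclidean unit ball $B_2^n$. It is \cite[Theorem~1.2]{Xue}, here with explicit constants and with no restriction to large $n$.

\begin{theorem}\label{thm:euclidean}
Let $n\ge1$. Then
$$\kappa(B_2^n,\Lambda)\le12\sqrt n\,\mu(B_2^n,\Lambda)$$
for all full-rank lattices $\Lambda\subset\R^n$, and there is a lattice $\Lambda_n$ of determinant one with
$$\kappa(B_2^n,\Lambda_n)\ge\frac{\sqrt n}{6}\,\mu(B_2^n,\Lambda_n).$$
\end{theorem}

The larger saving is in this theorem. Its original proof relies on an existence theorem of Shapira and Weiss~\cite{ShW}, on Banaszczyk's transference theorem~\cite{Ban}, and on a basis selection theorem of Harvey and Olver~\cite[Theorem~4.3]{HO}. The last is derived from the solution of the Kadison--Singer problem by Marcus, Spielman, and Srivastava~\cite{MSS}. We use none of these. The lattice $\Lambda_n$ comes from a maximality argument of Rogers~\cite{Rogers}, and the frame for the upper bound is found by independent sampling.

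Section~\ref{sec:basic} collects the elementary facts common to both proofs. Section~\ref{sec:product} proves Theorem~\ref{thm:product} together with Xue's refinement by Minkowski asymmetry, and Section~\ref{sec:euclidean} proves Theorem~\ref{thm:euclidean}. In the last section we show that \eqref{eq:symmetric} alone yields an improvement of \eqref{eq:harmonic} in high dimensions.

\section{Basic estimates}\label{sec:basic}

The minima are positive, because a frame fitting $tK$ lies in $t(K-K)$. They are also finite. Indeed, if a translate of $tK$ contains the parallelotope $\sum_j[0,b_j]$ of a frame, then in each lattice projection some of the images of the $b_j$ form a frame fitting the image of $tK$. Two successive lattice projections compose to a lattice projection, so the definition gives
\begin{equation}\label{eq:monotone}
\kappa_i(K|g^\perp,\Lambda|g^\perp)\le\kappa_i(K,\Lambda)\qquad(0\ne g\in\Lambda,\ i<n).
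\end{equation}

Let $a_+=\max\{a,0\}$, and let $h_A$ be the support function of a compact set $A$. Integrals over $\bd K$ are taken with respect to surface area, and $\nu=\nu(x)$ is the outer unit normal, defined almost everywhere. For $n\ge2$ and $g\ne0$,
\begin{equation}\label{eq:boundary}
\int_{\bd K}\nu=0,\qquad
\int_{\bd K}x\nu^{\mathsf T}=\vol_n(K)I_n,\qquad
\int_{\bd K}\langle\nu,g\rangle_+=\|g\|_2\vol_{n-1}(K|g^\perp).
\end{equation}
The first two formulas are the divergence theorem for constant and linear fields. The third is Cauchy's projection formula: up to null sets, the part of $\bd K$ where $\langle\nu,g\rangle>0$ projects bijectively onto $K|g^\perp$, with Jacobian $\langle\nu,g\rangle/\|g\|_2$. Since $h_K(\nu)=\langle x,\nu\rangle$, the first formula and the trace of the second show that
\begin{equation}\label{eq:contain}
A\subset y+tK\quad\Longrightarrow\quad\int_{\bd K}h_A(\nu)\le tn\vol_n(K)\qquad(t>0).
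\end{equation}

The first assertion of the next lemma is the Hunt--Dyson identity, and we prove it by Dyson's argument~\cite{Kac}. The second is a scalar form of an inclusion in~\cite[Section~4]{Xue}.

\begin{lemma}\label{lem:sums}
Let $B$ be a frame and $u\in\R^n$. For a uniformly random permutation $\sigma$,
\begin{equation}\label{eq:mean}
\E\,h_{\Delta_\sigma}(u)=\sum_{k=1}^n\frac1k\,\E\langle u,v_k^\sigma\rangle_+.
\end{equation}
If $B$ fits $tK$ and $b_0=-(b_1+\cdots+b_n)$, then
\begin{equation}\label{eq:width}
\sum_{j=0}^n\langle u,b_j\rangle_+\le t\bigl(h_K(u)+h_{-K}(u)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $S_k=\langle u,v_k^\sigma\rangle$ and $M_k=\max\{S_0,\ldots,S_k\}$. Condition on the set $\{\sigma(1),\ldots,\sigma(k)\}$, which determines $S_k$. If $S_k\le0$, then $M_k=M_{k-1}$. If $S_k>0$, then
$$M_k=S_1+\max_{1\le j\le k}(S_j-S_1).$$
The first term has conditional mean $S_k/k$. The second has the conditional law of $M_{k-1}$, by a cyclic shift of the first $k$ steps. Hence $\E(M_k-M_{k-1})=\E(S_k)_+/k$, and summation gives~\eqref{eq:mean}.

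For~\eqref{eq:width}, take the steps with $\langle u,b_j\rangle>0$ first. Then $S_k$ rises by some $P\ge0$ and afterwards falls by some $N\ge0$. This simplex has width $\max\{P,N\}=P+(N-P)_+$ with respect to $u$, which is the left side. The right side is the width of $tK$.
\end{proof}

\section{The normalized product}\label{sec:product}

The Minkowski asymmetry of $K$ is the infimum of the numbers $s$ admitted in the following statement. As $c_n$ is continuous, the statement is equivalent to \cite[Theorem~4.1]{Xue}.

\begin{theorem}\label{thm:asymmetry}
If $s\ge1$ and $-K$ lies in a translate of $sK$, then
$$\frac{\vol_n(K)}{\det(\Lambda)}\prod_{i=1}^n\kappa_i(K,\Lambda)\ge c_n(s),\qquad
c_n(s)=\frac1{n!}\prod_{j=1}^n\max\left\{H_j,\frac{j+1}{1+s}\right\}.$$
\end{theorem}

Every body admits some $s$, so the first entries of the maxima give~\eqref{eq:harmonic}. A centrally symmetric body admits $s=1$, and the second entries give~\eqref{eq:symmetric}.

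\begin{proof}
We use induction on $n$. For $n=1$ both sides equal one. Let $n\ge2$ and $0\ne g\in\Lambda$. The body $K|g^\perp$ admits the same $s$, and $\|g\|_2\det(\Lambda|g^\perp)$ is a positive integer multiple of $\det(\Lambda)$. Thus the induction hypothesis, \eqref{eq:monotone}, and Cauchy's formula give
$$\int_{\bd K}\langle\nu,g\rangle_+\ge\theta:=\frac{c_{n-1}(s)\det(\Lambda)}{\prod_{i<n}\kappa_i(K,\Lambda)}
\qquad\text{for every }g\in\Lambda\setminus\{0\}.$$
Suppose that a frame $B$ fits $tK$. All $b_j$, and all $v_k^\sigma$ with $k\ge1$, are nonzero lattice vectors. Integrating Lemma~\ref{lem:sums} with $u=\nu$ and using~\eqref{eq:contain}, we get
\begin{align*}
tn\vol_n(K)&\ge\E\int_{\bd K}h_{\Delta_\sigma}(\nu)\ge H_n\theta,\\
(1+s)tn\vol_n(K)&\ge t\int_{\bd K}\bigl(h_K(\nu)+h_{-K}(\nu)\bigr)\ge(n+1)\theta.
\end{align*}
The infimum of such $t$ is $\kappa_n(K,\Lambda)$, which completes the induction.
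\end{proof}

\section{Euclidean balls}\label{sec:euclidean}

As in~\cite{Xue}, we look for a frame among the facet vectors of the Voronoi cell. The theorem of Harvey and Olver controls $\sum_j\langle u,w_j\rangle^2$ for the chosen normals $w_j$. To put a parallelotope in a ball, however, it is enough to control $\sum_j|\langle u,w_j\rangle|$. For independent samples, this is done by the standard symmetrization and contraction argument~\cite{LT}, used for column selection in~\cite{Tropp} and written out below. Sampling in rounds then produces a whole basis.

\begin{lemma}\label{lem:selection}
Let $W\subset\R^n$ be a finite set of unit vectors with $\sum_{w\in W}p_www^{\mathsf T}=I_n$ for some $p_w>0$. Then $W$ contains a basis $w_1,\ldots,w_n$ of $\R^n$ such that
$$\sum_{j=1}^n|\langle u,w_j\rangle|\le12\sqrt n\qquad(u\in B_2^n).$$
\end{lemma}

\begin{proof}
All maxima below are over $u\in B_2^n$. We claim that, for each subspace $L$ of codimension $m\ge1$, there are $r\ge1$ vectors $y_1,\ldots,y_r\in W$, linearly independent modulo $L$, with
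\begin{equation}\label{eq:round}
\max_u\sum_{j=1}^r|\langle u,y_j\rangle|\le\frac{6r}{\sqrt m}.
\end{equation}
Given this, apply it repeatedly to the span of the vectors already chosen, starting with $\{0\}$. The $j$th vector is chosen in a round with $m\ge n-j+1$, so the bounds add up to at most $\sum_{j=1}^n6/\sqrt{n-j+1}\le12\sqrt n$.

To prove the claim, note that $\sum_wp_w\dist(w,L')^2=\codim L'$ for every subspace $L'$, both sides being the trace of the orthogonal projection along $L'$. We may therefore draw $X_1,\ldots,X_m$ independently with $\Prob(X_j=w)=p_w\dist(w,L)^2/m$. Put
$$L_j=L+\lin\{X_1,\ldots,X_{j-1}\},\qquad r=\#\{j:X_j\notin L_j\},\qquad R=\max_u\sum_{j=1}^m|\langle u,X_j\rangle|.$$
Since $L\subset L_j$,
$$\Prob(X_j\notin L_j\mid X_1,\ldots,X_{j-1})\ge\frac1m\sum_wp_w\dist(w,L_j)^2\ge\frac{m-j+1}m,$$
and hence $\E r>m/2$.

Next, $\E\langle u,X_j\rangle^2\le\frac1m\sum_wp_w\langle u,w\rangle^2\le\frac1m$, so $\sum_j\E|\langle u,X_j\rangle|\le\sqrt m$. Take independent copies $X_j'$ and independent uniform signs $\varepsilon_j$. By Jensen's inequality, and because $X_j$ and $X_j'$ may be interchanged,
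$$\E R-\sqrt m\le\E\max_u\sum_j\bigl(|\langle u,X_j\rangle|-|\langle u,X_j'\rangle|\bigr)
\le2\,\E\max_u\sum_j\varepsilon_j|\langle u,X_j\rangle|.$$
For continuous functions $f,\ell$ on $B_2^n$, the bound $|\ell(u)|-|\ell(u')|\le|\ell(u)-\ell(u')|$ gives
$$\max(f+|\ell|)+\max(f-|\ell|)\le\max(f+\ell)+\max(f-\ell).$$
Averaging over one sign at a time, we may thus delete the absolute values in the last expectation without decreasing it. It follows that
$$\E R\le\sqrt m+2\,\E\Bigl\|\sum_j\varepsilon_jX_j\Bigr\|_2\le3\sqrt m<\frac{6\,\E r}{\sqrt m}.$$
Some outcome has $R<6r/\sqrt m$, and in particular $r\ge1$. Its vectors $X_j\notin L_j$ satisfy~\eqref{eq:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclidean}]
In dimension one $\kappa=\mu$, so let $n\ge2$. Abbreviate $\mu=\mu(B_2^n,\Lambda)$. The Voronoi cell $V$ of $\Lambda$ is a polytope with $V=-V\subset\mu B_2^n$. Each facet has the form $F_v=V\cap(V+v)$ with $v\in\Lambda$. It has outer normal $w_v=v/\|v\|_2$ and is symmetric about $v/2$, whence $\|v\|_2\le2\mu$. The second formula in~\eqref{eq:boundary} becomes
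$$\vol_n(V)I_n=\sum_v\tfrac12\|v\|_2\vol_{n-1}(F_v)\,w_vw_v^{\mathsf T}.$$
Lemma~\ref{lem:selection} now provides a frame $B$ among the vectors $v$ with
$$\frac12\sum_{j=1}^n|\langle u,b_j\rangle|\le12\sqrt n\,\mu\qquad(u\in B_2^n).$$
The left side is the support function of $\sum_j[-b_j/2,b_j/2]$, and a translate of this parallelotope contains every $\Delta_\sigma$. Hence $\kappa(B_2^n,\Lambda)\le12\sqrt n\,\mu$.

For the lower bound we follow Rogers~\cite{Rogers}. Consider the lattices containing $\Z^n$ whose nonzero vectors all have length at least one. They pack balls of radius $1/2$, so their indices over $\Z^n$ are bounded. Let $\Lambda$ have the largest index, and again write $\mu$ for its covering radius. If $x\in\frac13\Lambda\setminus\Lambda$, then $\Lambda\cup(\Lambda+x)\cup(\Lambda-x)$ is a larger lattice, so $\dist(x,\Lambda)<1$. Every point of $\R^n$ is within $\mu/3$ of $\frac13\Lambda$. Therefore $\mu\le\mu/3+1$, that is, $\mu\le3/2$.

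Suppose that a frame of $\Lambda$ fits $tB_2^n$. Since $b_0+\cdots+b_n=0$, inequality~\eqref{eq:width} says that $\sum_{j=0}^n|\langle u,b_j\rangle|\le4t\|u\|_2$. Every signed sum of $b_0,\ldots,b_n$ thus has length at most $4t$. Averaging squares, as in~\cite{Xue}, gives
$$16t^2\ge\E\Bigl\|\sum_{j=0}^n\varepsilon_jb_j\Bigr\|_2^2=\sum_{j=0}^n\|b_j\|_2^2\ge n+1.$$
So $\kappa(B_2^n,\Lambda)\ge\sqrt n/4\ge\sqrt n\,\mu/6$. Scaling $\Lambda$ to determinant one does not change the ratio of the two radii.
\end{proof}

\section{Passing to difference bodies}\label{sec:difference}

The right side of~\eqref{eq:harmonic} is at most $(eH_n/n)^n$, and so decays faster than any exponential. An exponential bound for all bodies follows from the symmetric case and the Rogers--Shephard inequality~\cite{RS}, which states that $\vol_n(K-K)\le\binom{2n}n\vol_n(K)$ for every convex body $K\subset\R^n$.

\begin{proposition}\label{prop:difference}
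Every convex body $K\subset\R^n$ and full-rank lattice $\Lambda$ satisfy
$$\frac{\vol_n(K)}{\det(\Lambda)}\prod_{i=1}^n\kappa_i(K,\Lambda)\ge\frac{n+1}{\binom{2n}n}>\frac{n+1}{4^n}.$$
\end{proposition}

\begin{proof}
Put $D=\frac12(K-K)$. Reversing $\sigma$ turns $\Delta_\sigma$ into a translate of $-\Delta_\sigma$, so a frame that fits $tK$ also fits $-tK$. Since $\Delta_\sigma=\frac12\Delta_\sigma+\frac12\Delta_\sigma$, it fits $tD$; compare \cite[Lemma~3.3]{Xue}. The same holds in every lattice projection, and hence $\kappa_i(D,\Lambda)\le\kappa_i(K,\Lambda)$. Applying~\eqref{eq:symmetric} to $D$ gives
$$\vol_n(K-K)\prod_{i=1}^n\kappa_i(K,\Lambda)\ge(n+1)\det(\Lambda),$$
and the Rogers--Shephard inequality finishes the proof.
\end{proof}

This bound is within a factor $2^n$ of the symmetric one. We do not know whether any loss is necessary.

\begin{question}
Does~\eqref{eq:symmetric} hold without the assumption of central symmetry?
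\end{question}

For $n\le2$ it does, by~\eqref{eq:harmonic}. In general, a positive answer would follow from the conjecture of Gonz\'alez Merino and Schymura.

\end{document}
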